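\documentstyle[aps,preprint]{revtex}

\begin{document}

\draft

\title{
Exact extended Aharonov-Bohm period of the Hubbard ring
for arbitrary interaction, filling and spin polarization
}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Kusakabe and Aoki [J. Phys. Soc. Jpn. {\bf 65}, 2772 (1996)] proposed that
pairing halves the `extended' Aharonov-Bohm period, the flux after which the
adiabatically followed ground state recurs. We determine this period
rigorously for the Hubbard ring of any length $L$ at every $U\neq0$, starting
from the closed-shell boundary condition. In flux quanta it is $1$ at half
filling. Below half filling it is $L$ for repulsion, and $L/2$ for attraction
with equal spin populations ($L$ if $L$ is odd). If $D>0$ of the $N$
attracting electrons are left unpaired, the period is
$L(L-D)/\gcd(2L,L-N)$, which always exceeds $L$ and can be of order $L^2$.
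These values follow from the full lattice of periods under spin-dependent
twists, which we obtain without the string hypothesis.
\end{abstract}
\vspace*{0.5cm}

\narrowtext

A magnetic flux through a ring probes which objects carry the charge.
Byers and Yang\cite{byers} related Cooper pairing to a halving of the
period $\Phi_0=hc/e$ of the lowest energy.
More can be learned by following a single level through its crossings,
far beyond one flux quantum.
Such flows have been studied in detail for spin
chains\cite{ss2,deguchi,liu}, and Sutherland\cite{sutherland} used their
period to recognize bound spin waves.

Kusakabe and Aoki\cite{ka} carried this idea over to electrons.
For the Hubbard ring of $L$ sites (their $N_a$) they proposed an extended
Aharonov-Bohm (AB) period of $L\Phi_0$ for repulsion, $L\Phi_0/2$ for
attraction, and $\Phi_0$ for the Mott insulator.
Their repulsive result presupposes that a real Bethe solution follows the
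level throughout.
The halving rests on a computation for six electrons on ten sites and on a
weak-coupling picture, since the flow of many complex roots was not under
control.
Arita {\it et al.}\cite{arita} later analyzed the $U=\infty$ and
supersymmetric $t$-$J$ rings by the Bethe ansatz, and other models
numerically.
For the attractive ring with unequal spin populations, anomalous periods of
the lowest energy have been found\cite{sano}, but we know of no result on the
extended period.
Two questions thus remain:
(i) Do the proposed periods hold for all sizes and couplings?
(ii) What happens when pairs coexist with unpaired electrons?

In the present paper we answer both.
We first state the result and write the Bethe equations in a form that allows
a spin rapidity to pass through infinity.
We next give a general method for tracking a level by counting real solutions
modulo two.
We then apply it to the repulsive ring, starting from the Heisenberg limit,
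and obtain the attractive ring by a particle-hole transformation.

Consider
\begin{equation}
H=-\sum_{r=1}^{L}\sum_\sigma
(c^\dagger_{r+1,\sigma}c_{r\sigma}+{\rm h.c.})
+U\sum_{r=1}^L n_{r\uparrow}n_{r\downarrow}
\end{equation}
with $L\geq3$, $1\leq N_\downarrow\leq N_\uparrow$ and
$N=N_\uparrow+N_\downarrow\leq L$, and put $D=N_\uparrow-N_\downarrow$.
The wave function acquires the factor $(-1)^{N_\sigma-1}e^{i\phi_\sigma}$
when an electron of spin $\sigma$ goes once around the ring.
An AB flux corresponds to $\phi_\uparrow=\phi_\downarrow=2\pi\Phi/\Phi_0$.
Twists are thus measured from the closed-shell boundary condition, which is
periodic for odd $N_\sigma$, as in the example of Ref.~\cite{ka}, and
antiperiodic for even $N_\sigma$.
For odd $N$ this fixed offset differs between the two spins.

In the basis where the up-spin creation operators precede the down-spin ones,
each ordered by position, $H$ describes two species of hard-core bosons with
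twists $\phi_\sigma$.
By the Perron-Frobenius theorem, the ground state at $\phi=0$ is positive and
its energy $E_0$ is nondegenerate for every $U$.
By Rellich's theorem\cite{kato}, the eigenvalues of a Hermitian matrix that
depends analytically on one real parameter can be chosen analytic; we call
them branches.
The spectral flow is the branch that starts at $E_0$, and the extended period
$P$ is the least positive $\Phi/\Phi_0$ at which it returns to $E_0$.

Our result is the following.
{\it For each $U\neq0$ there is an eigenvalue $e(\phi_\uparrow,\phi_\downarrow)$
of $H$, continuous on the plane and analytic along every straight line, with
$e(0)=E_0$. The set $\Gamma=\{v:e(2\pi v)=E_0\}$ is a lattice of periods of
$e(2\pi\,\cdot)$. For $U>0$ it is generated by}
\begin{equation}
v_c=\left\{\begin{array}{ll}(1,1),&N=L,\\ (L,L),&N<L,\end{array}\right.
\qquad
v_s=\left\{\begin{array}{ll}(-1,1),&D=0,\\
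(-N_\downarrow,N_\uparrow),&D>0,\end{array}\right.
\label{rep}
\end{equation}
{\it and for $U<0$ by}
\begin{equation}
v_c'=\left\{\begin{array}{ll}(1,1),&N=L,\\
(N_\downarrow,L-N_\uparrow),&N<L,\end{array}\right.
\qquad
v_s'=\left\{\begin{array}{ll}(-1,1),&D=0,\\ (-L,L),&D>0.\end{array}\right.
\label{att}
\end{equation}
{\it In particular,}
\begin{equation}
P=\left\{\begin{array}{ll}
1, & N=L,\\
L, & N<L,\ U>0,\\
L/\gcd(2,L), & N<L,\ U<0,\ D=0,\\
L(L-D)/\gcd(2L,L-N),\quad & N<L,\ U<0,\ D>0.
\end{array}\right.
\label{period}
\end{equation}

We start with the Bethe equations for $U>0$.
Put $g=4/U$ and $M=N_\downarrow$, and write the spin rapidities as
$\Lambda_\alpha=\lambda_\alpha/g$ with $\lambda_\alpha=\tan(y_\alpha/2)$.
The scattering phases $2\tan^{-1}(\lambda-s)$ and
$2\tan^{-1}[(\lambda-\lambda')/2]$ continue analytically through
$\lambda=\infty$ as
\begin{eqnarray}
\vartheta(y,s)&=&y+2\arg\left[1-is\cos(y/2)\,e^{-iy/2}\right],\nonumber\\
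\Theta(y,y')&=&2\arg\left[\cos\frac{y+y'}{2}+e^{i(y-y')/2}\right]
\qquad(0<y-y'<2\pi),
\label{phases}
\end{eqnarray}
with principal arguments and $\Theta(y',y)=-\Theta(y,y')$.
The function $\vartheta-y$ is $2\pi$-periodic in $y$, is smaller than $2\pi$
in modulus, and equals $-2s\cos^2(y/2)+O(s^2)$.
For $0<y-y'<2\pi$,
\begin{equation}
0<\Theta(y,y')<2\pi,\qquad \Theta(y'+2\pi,y)=2\pi-\Theta(y,y').
\label{prop}
\end{equation}
The twisted Lieb-Wu equations\cite{lw,ss1,book} with consecutive quantum
numbers, $I_j=j-(N+1)/2$ and $J_\alpha=\alpha-(M+1)/2$, read
\begin{eqnarray}
Lk_j-\sum_{\alpha=1}^M\vartheta(y_\alpha,g\sin k_j)&=&2\pi I_j+\phi_\uparrow,
\label{charge}\\
Z_\alpha\equiv\sum_{j=1}^N\vartheta(y_\alpha,g\sin k_j)
-\sum_{\beta\neq\alpha}\Theta(y_\alpha,y_\beta)&=&2\pi J_\alpha+b,
\label{spin}
\end{eqnarray}
where $b=\phi_\downarrow-\phi_\uparrow$.
The energy is $E=-2\sum_j\cos k_j$.
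By a solution we always mean a real one in the open domain
\begin{equation}
k_1<\cdots<k_N<k_1+2\pi,\qquad y_1<\cdots<y_M<y_1+2\pi .
\label{domain}
\end{equation}

Consider the cyclic shift $Cy=(y_2,\ldots,y_M,y_1+2\pi)$.
By Eq.~(\ref{prop}) it acts as
\begin{equation}
(Z_1,\ldots,Z_M)\to
\left(Z_2+2\pi,\ldots,Z_M+2\pi,\;Z_1+2\pi(N-M+1)\right).
\label{shift}
\end{equation}
This raises $\sum_\alpha Z_\alpha$ by $2\pi N$.
It also permutes cyclically the $M$ gaps
$Z_2-Z_1,\ldots,Z_M-Z_{M-1}$ and $Z_1+2\pi(N-M)-Z_M$,
which for a solution equal $2\pi,\ldots,2\pi$ and $2\pi(N-2M+1)$.
Hence $C^ny$ again solves Eq.~(\ref{spin}) for some $b$ if and only if
$M$ divides $n$ or $N=2M$.
In that case
\begin{equation}
b\to b+2\pi Nn/M,\qquad \phi_\uparrow\to\phi_\uparrow-2\pi n,
\label{bshift}
\end{equation}
and the smallest such $n>0$ shifts $\phi$ by $2\pi v_s$.
Similarly $\phi$ is shifted by $2\pi v_c$ under $k_j\to k_j+2\pi$ for $N<L$,
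and under $k\to(k_2,\ldots,k_N,k_1+2\pi)$ for $N=L$.
So each of $v_c$ and $v_s$ comes with a bijection between solutions that
preserves the energy.

The solutions stay in a compact part of the domain (\ref{domain}) as long as
$\phi$ and $g\geq0$ are bounded.
The sum of Eqs.~(\ref{spin}) bounds $\sum_\alpha y_\alpha$, hence each
$y_\alpha$, and Eq.~(\ref{charge}) then bounds each $k_j$.
A limit with $k_j=k_{j+1}$ would require $I_j=I_{j+1}$, and one with
$k_N=k_1+2\pi$ would require $N-1=L$.
Suppose finally that some $y$'s collide modulo $2\pi$.
After applying a power of $C$ we may assume that $y_1,\ldots,y_m$ ($m\geq2$)
tend to $y^*$, while the others have limits in $(y^*,y^*+2\pi)$.
In $Z_m-Z_1$ all terms cancel in the limit except the mutual phases of the
cluster, which contribute negatively by Eq.~(\ref{prop}).
This is impossible, because every gap is at least $2\pi$.
The argument used only continuity and Eq.~(\ref{prop}), so it also applies
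uniformly to any compact family of phases $\Theta$ with these properties.

These symmetries do not yet determine the spectral flow.
The solutions need not be unique, they may merge and become complex, and
their wave functions may vanish.
Continuation arguments for the untwisted ground state go back to Yang and
Yang\cite{yy} and, for the Hubbard model, to Goldbaum\cite{goldbaum}.
Here we have to follow a level through its crossings, for which we use the
following lemma.

{\it Let $B\subset{\bf R}^d$ be open and convex, and let $H(z)$ be a Hermitian
matrix, analytic in $z\in B$.
Let $F(x,z)\in{\bf R}^n$ and $E(x,z)\in{\bf R}$ be analytic on an open subset
of ${\bf R}^n\times B$.
Call a solution of $F=0$ regular if
${\cal J}=\det(\partial F/\partial x)\neq0$.
Assume that the solutions over any compact subset of $B$ form a compact set.
Assume also that over each point of some nonempty open set $B_0$ there is
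exactly one solution, that it is regular, and that its $E$ is an eigenvalue
of $H$.
Then there is a continuous function $e$ on $B$, analytic along every line,
such that each $e(z)$ is both an eigenvalue of $H(z)$ and the value of $E$ at
some solution over $z$.}

The idea is that a Hermitian eigenvalue has no square-root singularity, so
that two merging solutions must carry the same level.
The pairing of half-branches used below is classical in real geometry
(compare the arc-symmetric sets of Ref.~\cite{kurdyka}).
We need four standard facts\cite{bm}.
The frontier $\overline A\setminus A$ of a subanalytic set has smaller
dimension than $A$.
Proper analytic maps preserve subanalyticity and do not raise dimension.
A subanalytic null subset of an interval is discrete.
A bounded subanalytic function of $t>0$ has a convergent Puiseux series at
$t=0$.
The proof has four steps.

\noindent i) Remove an exceptional set.
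Let $\Sigma\subset B$ consist of the projection of the frontier of the set of
regular solutions, together with the points where $H$ has fewer distinct
eigenvalues than its maximum over $B$.
This is a closed subanalytic null set.
Over $B\setminus\Sigma$ the regular solutions form a finite covering, and
distinct eigenvalues do not meet.
Call an analytic arc $z(t)$ admissible if it meets $\Sigma$ only at isolated
values of $t$.
By Fubini's theorem, for any arc $z(t)$, any integer $\ell\geq1$ and almost
every vector $a$, the arc $z(t)+t^\ell a$ is admissible while it stays in $B$.
In particular almost every segment from a given point is admissible.

\noindent ii) Count the physical solutions.
A regular solution lies on a local analytic sheet $x(z)$.
Call it physical if $\det(E-H)$ vanishes identically on this sheet.
Equivalently, all $z$-derivatives of this determinant vanish at that point.
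Each such derivative is an analytic function of $(x,z)$ divided by a power of
${\cal J}$.
For $z\notin\Sigma$, call an eigenvalue odd if it is the energy of an odd
number of physical solutions.
By i) this property is locally constant along each eigenvalue.

\noindent iii) Cross the exceptional set.
Let an admissible arc meet $\Sigma$ at $t=0$.
Each of the finitely many families of physical solutions over small $t>0$ or
$t<0$ can be written as $x=\xi(\tau)$, $t=\pm\tau^m$ with $\tau>0$, where
$\xi$ is analytic at $0$ and $m$ is minimal.
Its energy equals one branch of $H(z(t))$.
By compactness $(\xi(0),z(0))$ lies in the domain of $F$, so all the functions
involved are analytic at $\tau=0$.
For small $\tau<0$, therefore, $\xi(\tau)$ is again a regular physical
solution, and its energy lies on the same branch.
This second family lies on the other side of $t=0$ if $m$ is odd.
If $m$ is even it lies on the same side, but differs from the first because
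$m$ is minimal.
The families carrying a given branch are thus paired off, and the branch is
odd on both sides or on neither.

\noindent iv) Define $e$.
Over $B_0\setminus\Sigma$ exactly one eigenvalue is odd.
By i)--iii) the same holds at every $z\notin\Sigma$; call this eigenvalue
$e(z)$.
It follows a single branch along each admissible segment, and the slope of a
branch is at most $\|dH/dt\|$.
Hence $e$ is Lipschitz on compact convex sets and extends continuously to $B$.
It remains an eigenvalue, and by compactness it remains the energy of a
solution.
Now take any line $z(t)$, admissible or not.
By continuity $e(z(t))$ equals a branch $e_+(t)$ for small $t>0$ and a branch
$e_-(t)$ for small $t<0$.
For each $\ell$ choose an admissible arc $z(t)+t^\ell a$.
Along it $e$ is analytic and differs from $e(z(t))$ by $O(t^\ell)$.
Thus $e_+$ and $e_-$ have the same Taylor series, and the lemma is proved.

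To find a set $B_0$ for the Hubbard ring we look at $g=0$.
There Eq.~(\ref{spin}) becomes
\begin{equation}
Ny_\alpha-\sum_{\beta\neq\alpha}\Theta(y_\alpha,y_\beta)=2\pi J_\alpha+b .
\label{heis}
\end{equation}
For $b\in2\pi{\bf Z}$ these are the Bethe equations of $M$ hard-core bosons on
a periodic chain of $N$ sites,
\begin{equation}
h_\Delta=-\sum_{r=1}^N(a^\dagger_{r+1}a_r+{\rm h.c.})
+2\Delta\sum_{r=1}^Nn_rn_{r+1},
\end{equation}
at $\Delta=1$.
The energy is $-2\sum_\alpha\cos y_\alpha=2M-4\epsilon(y)$, where
$\epsilon(y)=\sum_\alpha\cos^2(y_\alpha/2)$.
The ground state of $h_\Delta$ is positive and nondegenerate.
The Marshall sign $(-1)^{\sum_r rn_r}$ turns $h_1-2M$ into the Heisenberg
chain with boundary twist $\kappa=(-1)^N$.
We shall show the following.

{\it For $b=0$, Eq.~(\ref{heis}) has exactly one solution $y^0$.
It is regular, its rapidities are finite, and its Bethe vector is the ground
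state of $h_1$.
If a solution with $b\in2\pi{\bf Z}$ has $\epsilon(y)=\epsilon(y^0)$, then
$y=C^ny^0$ for some integer $n$.}

Two published results enter here.
The first is due to Mukhin, Tarasov and Varchenko\cite{mtv}.
Take the algebra generated by the transfer matrices of the Heisenberg chain on
the states with $M\leq N/2$ magnons, restricted to highest-weight states if
$\kappa=1$.
It is isomorphic to the algebra of functions on the scheme of polynomial
solutions of
\begin{equation}
Q(\lambda-i)R(\lambda+i)-\kappa\,Q(\lambda+i)R(\lambda-i)=\lambda^N .
\label{wr}
\end{equation}
Here $Q$ is monic of degree $M$.
The degree of $R$ is $N-M$ for $\kappa=-1$; for $\kappa=1$ it is $N-M+1$, and
$R$ is taken modulo $Q$.
For real $\lambda$ the transfer matrices are Hermitian up to a constant phase,
so the algebra has no nilpotent elements.
Every solution of Eq.~(\ref{wr}) is therefore simple.
The second result is Korepin's norm formula\cite{korepin}.
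For distinct finite real roots, the squared norm of the Bethe vector is a
positive multiple of the Jacobian ${\cal J}$ of Eq.~(\ref{heis}).

It follows that any distinct finite real roots with $b\in2\pi{\bf Z}$ have
${\cal J}>0$ and a nonzero Bethe vector, whatever their quantum numbers.
To see this, put $Q=\prod_\alpha(\lambda-\lambda_\alpha)$.
Let $\rho_\alpha^{\pm}$ be the residues of
$f=\lambda^N/[Q(\lambda+i)Q(\lambda-i)]$ at $\lambda_\alpha\pm i$.
The Bethe equations are equivalent to
$\rho^+_\alpha+\kappa\rho^-_\alpha=0$.
As in Ref.~\cite{ps}, define
$R/Q=p(\lambda)+\sum_\alpha\rho_\alpha^-/(\lambda-\lambda_\alpha)$, where the
polynomial $p$ is chosen so that $p(\lambda+i)-\kappa p(\lambda-i)$ is the
polynomial part of $f$.
The two sides of Eq.~(\ref{wr}) then differ by a linear combination of the
$\rho^+_\alpha+\kappa\rho^-_\alpha$.
A null vector of the Jacobian matrix would thus solve the linearized
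Eq.~(\ref{wr}) with $\delta Q\neq0$, contradicting simplicity.
So ${\cal J}\neq0$, and the norm formula gives both claims.

An infinite rapidity, $y_\alpha=(2n+1)\pi$, has
$\Theta(y_\alpha,y_\beta)=\pi\,{\rm sgn}(\alpha-\beta)$.
Equation (\ref{heis}) then requires
\begin{equation}
(2n+1)N=4\alpha-2M-2+b/\pi .
\label{inf}
\end{equation}
This is impossible for $b=0$, since $|4\alpha-2M-2|<2M\leq N$.
All solutions at $b=0$ thus have ${\cal J}>0$, and their number is the Brouwer
degree of Eq.~(\ref{heis}).
Deform $\Theta(y,y')$ linearly into $y-y'$.
This preserves Eq.~(\ref{prop}), hence compactness, and hence the degree.
The final system is linear with a positive definite matrix, and its solution
$y_\alpha=2\pi J_\alpha/(N-M)$ lies in the domain.
The degree is one, which gives a unique $y^0$.

That $y^0$ is the ground state is the theorem of Yang and Yang\cite{yy}.
We recall their continuation in order to include odd $N$.
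For $h_\Delta$ with $\Delta=\cos\mu\in(-1,1)$, the exponential in $\Theta$ of
Eq.~(\ref{phases}) is multiplied by $\Delta$.
On ordered roots with $|y_\alpha|<\pi-\mu$ we may write
\begin{equation}
y=2\tan^{-1}[\cot(\mu/2)\tanh w],\qquad
\Theta=2\tan^{-1}[\cot\mu\,\tanh(w-w')].
\end{equation}
Roots cannot collide at finite $w$, since their $J_\alpha$ differ.
If exactly the top $m\geq1$ roots had $w\to\infty$, the sum of their equations
would give
\[
Nm(\pi-\mu)-m(M-m)(\pi-2\mu)=\pi m(M-m),
\]
that is, $N=2(M-m)$, which is false.
The same holds for $w\to-\infty$.
Near $\Delta=0$ the solution is unique and regular, and its wave function is
close to the free ground state.
The lemma thus applies with $z=\Delta$.
As the ground state is never degenerate, some solution has the ground-state
energy for every $|\Delta|<1$.
For $1/2\leq\Delta\leq1$ the phases obey Eq.~(\ref{prop}), so these solutions
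accumulate, as $\Delta\to1$, at a solution of Eq.~(\ref{heis}).
This must be $y^0$, whose nonzero Bethe vector is therefore the ground state.

Now let $b\in2\pi{\bf Z}$ and $\epsilon(y)=\epsilon(y^0)$.
If all rapidities are finite, the Bethe vector of $y$ is also the ground state.
The polynomials $Q$ of $y$ and $Q_0$ of $y^0$ then satisfy
\[
T(\lambda)Q(\lambda)=(\lambda+i)^NQ(\lambda-2i)
+\kappa(\lambda-i)^NQ(\lambda+2i)
\]
with the same transfer-matrix eigenvalue $T$.
For $W=Q(\lambda+i)Q_0(\lambda-i)-Q_0(\lambda+i)Q(\lambda-i)$ this gives
$(\lambda+i)^NW(\lambda-i)=\kappa(\lambda-i)^NW(\lambda+i)$, so that
$\lambda^N$ divides $W$.
Since $\deg W<2M\leq N$, we have $W=0$ and $Q=Q_0$, which means $y=C^ny^0$.
If instead a rapidity is infinite, $N$ is even by Eq.~(\ref{inf}), and the
other roots solve the periodic equations for $M-1$ magnons.
Lowering their Bethe vector with the total spin gives a nonzero eigenvector of
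energy $2M-4\epsilon(y)$ that is not of highest weight.
It differs from the ground state, which is a Bethe vector and so of highest
weight.
This contradicts $\epsilon(y)=\epsilon(y^0)$, and the statement on
Eq.~(\ref{heis}) is proved.

We can now treat the repulsive ring.
Take $z=(\phi_\uparrow,\phi_\downarrow,g)$ and $B={\bf R}^2\times(0,\infty)$.
At $\phi=0$, $g=0$, Eqs.~(\ref{charge}) and (\ref{spin}) have the single
solution $y=y^0$, $k_j=2\pi I_j/L$.
It is regular, because the Jacobian matrix is block triangular there.
By compactness and the implicit function theorem, the solution stays unique
and regular on a set $B_0$ of small $\phi$ and small $g>0$.

For distinct roots with finite rapidities, the nested Bethe wave function
satisfies $H\Psi=E\Psi$ and depends continuously on $k_j$, $\lambda_\alpha$
and $g$\cite{ss1,book}.
At $g=0$ it factorizes into $\det(e^{ik_jr_l})$ and the Heisenberg Bethe
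vector\cite{os}, where $r_1<\cdots<r_N$ are the electron positions.
At our solution the determinant is proportional to
$\prod_{l<m}\sin[\pi(r_m-r_l)/L]>0$.
Moving the up-spin operators to the left of the down-spin ones supplies the
Marshall sign.
Up to a constant, the limit of $\Psi$ is therefore strictly positive on all
configurations without double occupancy.

In particular $\Psi\neq0$ on $B_0$ if $B_0$ is small enough, and the lemma
provides $e(z)$.
At $\phi=0$, any limit of the normalized ground state as $g\to0$ is
nonnegative and has no double occupancy.
So $\Psi$ is not orthogonal to the ground state for small $g$.
Hence $e(0)=E_0$ for small $g$, and by analyticity for all $g$.

Let $v$ be $v_c$ or $v_s$, acting on $\phi$ only.
The solution over $B_0+2\pi v$ is unique, and has the same energy as its
partner over $B_0$.
Since $e$ is always the energy of a solution, $e(z+2\pi v)=e(z)$ on $B_0$.
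Both sides are analytic along lines, so they agree on all of $B$.
Thus $v_c$ and $v_s$ are periods at every $U>0$.

It remains to exclude other returns.
Suppose $e(2\pi v)=E_0$ at some $U>0$, with eigenvector $\psi$.
Then $|\psi|$ is a ground state at $\phi=0$, so it is positive, and $\psi$
cancels the phase of every hop.
Moving each electron of spin $\sigma$ to the place of the next one is a closed
path of configurations with phase $\phi_\sigma$.
Hence $v\in{\bf Z}^2$.
Now $e(2\pi v)$ and $E_0$ are eigenvalues of the same matrix, both are analytic
in $g$, and $E_0$ is never degenerate.
They therefore agree for all $g$, and we may compare them as $g\to0$.

Put $c=(N_\uparrow v_\uparrow+N_\downarrow v_\downarrow)/N$ and
$q_j=2\pi(I_j+c)/L$.
The sum of all the Bethe equations gives $\sum_jk_j=\sum_jq_j$.
Expanding $\vartheta$ in Eq.~(\ref{charge}), we find for any solution
\[
k_j=q_j-\frac{2g}{L}\,\epsilon(y)\,(\sin q_j-\bar s)+O(g^2),
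\qquad \bar s=\frac1N\sum_j\sin q_j,
\]
and so
\begin{equation}
E=-2\cos\frac{2\pi c}{L}\;\frac{\sin(\pi N/L)}{\sin(\pi/L)}
-\frac{4g}{L}\,\epsilon(y)\sum_j(\sin q_j-\bar s)^2+O(g^2).
\label{expand}
\end{equation}
The expansion of $E_0$ is the case $c=0$, $y\to y^0$.
For $N<L$ the leading terms agree only if $c\in L{\bf Z}$.
The sum in the second term then has the same positive value as for $c=0$.
For $N=L$ the first term vanishes and the sum equals $L/2$ for every $c$.

In both cases the terms of order $g$ force $\epsilon(y)\to\epsilon(y^0)$.
A limit point of $y$ solves Eq.~(\ref{heis}) with
$b=2\pi(v_\downarrow-v_\uparrow)$, and so equals $C^ny^0$.
By Eq.~(\ref{bshift}) and the criterion preceding it,
$v_\downarrow-v_\uparrow$ has the value that belongs to an integer multiple of
$v_s$.
Subtracting this multiple does not change $c$, and leaves the integer vector
$(c,c)$.
This is a multiple of $v_c$, since $c\in L{\bf Z}$ when $N<L$.
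Equation (\ref{rep}) is proved.

We move on to the attractive ring.
In the hard-core boson basis, exchange the occupied and empty sites of the
up spins.
This form of the Shiba transformation\cite{shiba} works for odd as well as
even $L$.
Up to the constant $UN_\downarrow$ it maps
\begin{equation}
(U,N_\uparrow,N_\downarrow,\phi_\uparrow,\phi_\downarrow)\to
(-U,L-N_\uparrow,N_\downarrow,-\phi_\uparrow,\phi_\downarrow).
\end{equation}
The image is a repulsive ring with $L-D$ electrons and spin imbalance $L-N$,
to which Eq.~(\ref{rep}) applies.
This gives Eq.~(\ref{att}).
The same exchange for both spins reduces $N>L$ to $N<L$.

Finally we solve $(P,P)\in\Gamma$.
For $N=L$, and for $U>0$, the answer is read off directly.
For $U<0$ and $N<L$, write $(P,P)=nv_c'+mv_s'$.
Adding the two components gives $2P=n(L-D)$.
Subtracting them shows that $n(L-N)$ must be a multiple of $2$ if $D=0$, and
of $2L$ if $D>0$.
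The least such $n>0$ yields Eq.~(\ref{period}), which completes the proof.

For $N_\uparrow=N_\downarrow=3$ on ten sites, Eq.~(\ref{period}) reproduces the
periods $10$ and $5$ found in Ref.~\cite{ka}.
With the same six attracting electrons divided as $(4,2)$ or $(5,1)$, the
period is $20$ or $15$.
In general $\gcd(2L,L-N)\leq L-N<L-D$, so unpaired electrons always make
$P>L$.
For even $L$, with $N=L-1$ and $D=1$, it reaches $L(L-1)$.
On an even ring below half filling, the three cases $P=L/2$, $P=L$ and $P>L$
thus identify complete pairing, repulsion, and pairs mixed with unpaired
electrons, however small $|U|$ is.

The last line of Eq.~(\ref{period}) can be checked independently for
$(N_\uparrow,N_\downarrow)=(2,1)$ and $U\to-\infty$.
The Shiba image has one hole and one down spin.
Its $L(L-1)$ singly occupied configurations form a single loop under hopping,
with total phase $2\pi(L-3)\Phi/\Phi_0$.
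The lowest level of this loop first recurs at an integer flux after
$L(L-1)/\gcd(L(L-1),L-3)$ quanta.
This agrees with Eq.~(\ref{period}), since both greatest common divisors equal
$\gcd(6,L-3)$.

A last comment concerns the role of integrability.
One flux quantum shifts the total momentum by $2\pi N/L$.
A level that never crossed another of the same momentum would therefore have
$P=L/\gcd(L,N)$.
For six electrons on ten sites this already equals $L/2$, so that example
cannot distinguish halving from the mere absence of such crossings.
Equation (\ref{period}) shows that the halving persists when $\gcd(L,N)>2$ and
$N<L$, where such crossings must occur.
Our proof uses the integrability of the ring, and makes no claim about ladders
or higher dimensions.
Whether the long periods survive there as approximate recurrences at a finite
sweep rate is an open problem.

\end{document}
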